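\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\fmaj}{\operatorname{fmaj}}
\newcommand{\nega}{\operatorname{neg}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Comp}{\mathcal C}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\elt}{\widetilde e_\lambda}
\newcommand{\mbar}{{\overline m}}

\begin{document}

\title[The Douglass--Tomlin decomposition]{A short proof of the
  Douglass--Tomlin decomposition for hyperoctahedral groups}
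\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Vazirani's idempotents in the Mantaci--Reutenauer algebra split the group
  algebra of a hyperoctahedral group into right ideals, one for each
  conjugacy class. Answering a question of Bonnaf\'e, Douglass and Tomlin
  showed that each of these ideals is induced from an explicit linear
  character of a centralizer. Their argument relies on Vazirani's
  multiplication rules, on the theory of Lie idempotents, and on a
  class-by-class comparison of two induced characters.

  We give a self-contained proof that needs none of these. It rests on a
  factorization of the idempotents attached to a single cycle, obtained from
  the major index and the flag major index. The proof produces an explicit
  isomorphism, and the orthogonality of Vazirani's idempotents comes out as
  a consequence.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
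\section{Introduction}\label{sec:intro}

The group algebra of a finite Coxeter group contains Solomon's descent
algebra \cite{solomon}, and orthogonal idempotents in this subalgebra cut the
regular representation into right ideals. For the symmetric group $S_n$, the
idempotents of Garsia and Reutenauer \cite{GR} give one ideal for each
conjugacy class, and that ideal is induced from a linear character of a
centralizer (see \cite{BBG}, \cite[Chapter 8]{reutenauer}, and \cite{DPR}).

For the hyperoctahedral group $W_n$, one obtains an idempotent for every
conjugacy class by passing to the larger algebra of Mantaci and Reutenauer
\cite{MR,BH}. Such idempotents $E_\lambda$ were constructed by Vazirani
\cite{vazirani}. Douglass and Tomlin \cite{DT} proved that each ideal
$E_\lambda\CC W_n$ is induced from a linear character of a centralizer, which
settled a question of Bonnaf\'e \cite[\S10]{bonnafe}. Since then, Brauner
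\cite{brauner} has related these ideals to orbit configuration spaces, and
Bastidas, Brauner, and Saliola \cite{BBS} have recovered the idempotents by
semigroup methods. Adin, Heged\"us, and Roichman \cite{AHR} have studied the
induced characters with generating functions. Their results imply that these
characters add up to the regular character, but do not concern the
$E_\lambda$.

The only earlier proof of the Douglass--Tomlin theorem that we know of is the
original one. It has three substantial ingredients: Vazirani's results on
products of her elements; theorems on Lie idempotents from
\cite[\S8.4]{reutenauer} and \cite{garsia}; and, for negative cycles of even
length, the evaluation of two induced characters on all conjugacy classes. In
this paper all three are replaced by one elementary fact: the idempotent
attached to a single cycle factors through the idempotent of the required
linear character (Proposition~\ref{prop:factor}). Multiplying these
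factorizations together places $E_\lambda\CC W_n$ inside a quotient of the
induced module. The $E_\lambda$ add up to the identity because $\exp$ inverts
$\log$, and the class equation then forces the ideal to be the whole induced
module. Beyond the conjugacy classes of $W_n$, no outside result is used.

Several ideas are borrowed, although everything needed for the main theorem
is proved below. The treatment of the generators of the centralizer and the
closing dimension count are adapted from \cite[\S5]{DT}. The product $*$ is
the signed version of the product of Malvenuto and Reutenauer \cite{MaR}, and
Vazirani's idempotents are expressed through such a product in
\cite[\S7]{BBS}. Lemma~\ref{lem:prim} is classical
\cite[Chapter 3]{reutenauer}, and its proof is the usual argument with
convolution powers of the identity (compare \cite{patras}). The element
$\kappa_m^+$ in \S\ref{sec:factor} is Klyachko's idempotent \cite{klyachko},
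and the two identities that we prove for it are known
\cite[\S8.4]{reutenauer}. Its companion $\kappa_m^-$ is built from the flag
major index of Adin and Roichman \cite{AR}. The congruence for this statistic
in the proof of Lemma~\ref{lem:eigen} appears in work of Rozenfeld
\cite[\S4]{rozenfeld}, who uses it to sum the same roots of unity over
conjugacy classes. For other colored versions of Klyachko's idempotent, see
\cite{NT}.

Section~\ref{sec:statement} fixes notation and states the results. The
factorization is established in \S\ref{sec:factor}, and the main theorem is
deduced from it in \S\ref{sec:main}. In \S\ref{sec:theta}, which is not
needed for the main theorem, the same formalism gives a brief proof of the
second theorem of \cite{DT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decomposition of \texorpdfstring{$\CC W_n$}{CWn}}
\label{sec:statement}

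We write $[m]=\{1,\dots,m\}$, $\mbar=-m$, and $\omega_m=e^{2\pi\sqrt{-1}/m}$.
The letters $m$ and $n$ stand for positive integers, and $s$ stands for a
nonzero integer.

\subsection{Signed compositions and signed permutations}

A \emph{signed composition} of $n$ is a sequence $p=(p_1,\dots,p_k)$ of
nonzero integers whose absolute values add up to $n$. Put $k(p)=k$. The
\emph{blocks} of $p$ are the consecutive intervals of $[n]$ of lengths
$|p_1|,\dots,|p_k|$. Call $p$ a \emph{composition} if all its parts are
positive. Call it a \emph{signed partition} if the positive parts precede the
negative ones and the absolute values weakly decrease within each group. The
sets of signed compositions, compositions, and signed partitions of $n$ are
$\SC(n)$, $\Comp(n)$, and $\SP(n)$. Sorting the parts of $p$ gives a signed
partition $\overleftarrow p$.

The group $W_n$ consists of the permutations $w$ of $\{\pm1,\dots,\pm n\}$
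with $w(-i)=-w(i)$, composed as functions, and $S_n$ is the stabilizer of
$[n]$. We identify $w$ with the word $w(1)\cdots w(n)$. Let $\id_n$ be the
identity, and let $w_{0,n}$ be the central element $i\mapsto-i$. Signed cycle
type is a bijection from the conjugacy classes of $W_n$ to $\SP(n)$.

\subsection{The convolution product}\label{subsec:conv}

Let $p=(p_1,\dots,p_k)\in\Comp(n)$. Embed $W_{p_1}\times\dots\times W_{p_k}$
in $W_n$ by letting the $i$th factor act on the $i$th block. By
multilinearity, this defines $z_1\times\dots\times z_k\in\CC W_n$ for
$z_i\in\CC W_{p_i}$. Let $X_p$ be the set of elements of $S_n$ that increase
on every block of $p$, let $x_p$ be their sum, and put
\[
  z_1*\dots*z_k=x_p\,(z_1\times\dots\times z_k).
\]
In particular, $x_p=\id_{p_1}*\dots*\id_{p_k}$.

Taking images of the blocks identifies $X_p$ with the set of ordered set
partitions $(J_1,\dots,J_k)$ of $[n]$ with $|J_i|=p_i$. When the $z_i$ are
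words, the corresponding term of $z_1*\dots*z_k$ is found by rewriting each
$z_i$ in the letters of $J_i$, keeping signs and relative order, and
concatenating. This description shows that $*$ is an associative product on
$\CC\oplus\bigoplus_{n\geq1}\CC W_n$, and that $z_1*\dots*z_k$ is the iterated
product.

\subsection{Vazirani's elements}\label{subsec:idem}

In $\CC W_m$, define
\[
  r_m=\sum_{p\in\Comp(m)}\frac{(-1)^{k(p)-1}}{k(p)}\,x_p,
  \qquad
  \epsilon_m^\pm=\tfrac12(\id_m\pm w_{0,m}),
\]
and put $e_m=\epsilon_m^+r_m$ and $e_\mbar=\epsilon_m^-r_m$. For
$p=(p_1,\dots,p_k)\in\SC(n)$ and $\lambda\in\SP(n)$, let
\[
  e_p=e_{p_1}*\dots*e_{p_k}
  \qquad\text{and}\qquad
  E_\lambda=\frac1{k(\lambda)!}\sum_{\overleftarrow p=\lambda}e_p .
\]
These are the elements $e_p$ and $E_\lambda$ of \cite[\S2]{DT}. We do not
assume that the $E_\lambda$ are idempotent or orthogonal.

\subsection{Centralizers}\label{subsec:cent}

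Let $c_m$ be the positive cycle $1\mapsto2\mapsto\dots\mapsto m\mapsto1$, and
let $\gamma_m$ be the negative cycle
$1\mapsto2\mapsto\dots\mapsto m\mapsto\overline1$. To match \cite{DT}, put
$d_m=\gamma_m$ for even $m$ and $d_m=c_mw_{0,m}$ for odd $m$. In both cases
$d_m$ is a negative $m$-cycle, so it has order $2m$ and is conjugate to
$\gamma_m$. Put $g_m=c_m$ and $g_\mbar=d_m$. For
$\lambda=(\lambda_1,\dots,\lambda_k)\in\SP(n)$, the element
\[
  w_\lambda=g_{\lambda_1}\times\dots\times g_{\lambda_k}
\]
has signed cycle type $\lambda$. Let $Z_\lambda$ be its centralizer in $W_n$.

Write $g^{(i)}$ for the copy of $g\in W_{|\lambda_i|}$ acting on the $i$th
block of $\lambda$. Then $Z_\lambda$ is generated by
\begin{itemize}
\item $c_m^{(i)}$ and $w_{0,m}^{(i)}$, whenever $\lambda_i=m$;
\item $d_m^{(i)}$, whenever $\lambda_i=\mbar$; and
\item the involution $y_i\in S_n$ that exchanges blocks $i$ and $i+1$ by
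  translation, whenever $\lambda_i=\lambda_{i+1}$.
\end{itemize}
Indeed, an element of $Z_\lambda$ permutes the cycles of each signed length,
so after multiplication by some $y_i$'s it preserves every block up to signs.
On a block of size $m$ it is then determined by the image of one letter, and
the listed elements realize all $2m$ possible images.

\subsection{}\label{subsec:f}

For a group element $g$ of order $l$, put
$\zeta_g=\frac1l\sum_{j=1}^l\omega_l^{-j}g^j$, so that
$\zeta_g\,g=\omega_l\zeta_g$. Define
\[
  f_m=\epsilon_m^+\zeta_{c_m},\qquad f_\mbar=\zeta_{d_m},\qquad
  \elt=f_{\lambda_1}*\dots*f_{\lambda_k}.
\]
For odd $m$, the element $f_\mbar$ is written in \cite{DT} as
$\epsilon_m^-\cdot\frac1m\sum_{j=1}^m\eta^{-j}c_m^j$, where
$\eta=\omega_m^{(m+1)/2}=-\omega_{2m}$. The two expressions agree, since both
are the primitive idempotent of
$\CC\langle c_m,w_{0,m}\rangle=\CC\langle d_m\rangle$ that belongs to the
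character $d_m\mapsto\omega_{2m}$. Thus $\elt$ is the element of the same name
in \cite{DT}, and the main theorem of that paper reads as follows.

\begin{theorem}[Douglass--Tomlin]\label{thm:main}
  Let $\lambda\in\SP(n)$.
  \begin{enumerate}
  \item The space $\CC\elt$ is a one-dimensional right $Z_\lambda$-module. On
    the generators in \ref{subsec:cent}, its character $\varphi_\lambda$ has
    the values
    \[
      \varphi_\lambda(c_m^{(i)})=\omega_m,\qquad
      \varphi_\lambda(d_m^{(i)})=\omega_{2m},\qquad
      \varphi_\lambda(w_{0,m}^{(i)})=\varphi_\lambda(y_i)=1.
    \]
  \item The right $\CC W_n$-modules $E_\lambda\CC W_n$ and
    $\Ind_{Z_\lambda}^{W_n}(\CC\elt)$ are isomorphic.
  \end{enumerate}
\end{theorem}

We deduce the theorem in \S\ref{sec:main} from the following statement about
a single cycle.

\begin{prop}\label{prop:factor}
  For every nonzero integer $s$, there are $a_s,b_s\in\CC W_{|s|}$ such that
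  $e_s=a_sf_sb_s$.
\end{prop}

The deduction also gives the next result, whose first assertion is due to
Vazirani.

\begin{corollary}\label{cor:reg}
  The $E_\lambda$, for $\lambda\in\SP(n)$, are orthogonal idempotents with
  sum $\id_n$. The regular character of $W_n$ equals
  $\sum_{\lambda\in\SP(n)}\Ind_{Z_\lambda}^{W_n}(\varphi_\lambda)$.
\end{corollary}

\subsection{Bonnaf\'e's question}\label{subsec:bonn}

Put $W_\mbar=S_m$, and for $p\in\SC(n)$ put
$W_p=W_{p_1}\times\dots\times W_{p_k}$. Measure length in $W_n$ with respect
to the adjacent transpositions and the sign change of the letter $1$. Let
$x_p$ be the sum of the shortest representatives of the left cosets of $W_p$.
For $p\in\Comp(n)$ this agrees with \ref{subsec:conv}. The $x_p$ form a basis
of the \emph{Mantaci--Reutenauer algebra} $\Sigma(W_n)$. By
\cite[Theorem 3.7]{BH}, the rule $x_p\mapsto\Ind_{W_p}^{W_n}(1)$ defines an
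algebra homomorphism $\theta_n$ from $\Sigma(W_n)$ onto the algebra $\cf(W_n)$
of class functions, and the kernel of $\theta_n$ is the radical.

Let $u_\lambda$ be the indicator function of the class of $w_\lambda$. Put
$s'=s$ for odd $s$ and $s'=-s$ for even $s$, and let
$\lambda'=(\lambda_1',\dots,\lambda_k')$.

\begin{theorem}[Douglass--Tomlin]\label{thm:theta}
  For $\lambda\in\SP(n)$, the element $E_\lambda$ lies in $\Sigma(W_n)$, and
  $\theta_n(E_\lambda)=u_{\overleftarrow{\lambda'}}$.
\end{theorem}

The $u_\lambda$ are primitive idempotents and the radical contains no nonzero
idempotent, so the $E_\lambda$ are primitive in $\Sigma(W_n)$. Bonnaf\'e asked
for a complete family of primitive idempotents in $\Sigma(W_n)$ whose ideals
in $\CC W_n$ are induced from linear characters of centralizers. By
Theorem~\ref{thm:main}, the $E_\lambda$ are such a family.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
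\section{Proof of \texorpdfstring{Proposition~\ref{prop:factor}}{the
    proposition}}\label{sec:factor}

Fix $m$ for this section. We need just one property of $r_m$.

\begin{lemma}\label{lem:prim}
  If $p\in\Comp(m)$ has $k\geq2$ parts, then $r_mx_p=0$.
\end{lemma}

\begin{proof}
  Let $N$ be a positive integer. For a function $\ell\colon[m]\to[N]$, let
  $\sigma_\ell\in S_m$ be the word that lists $\ell^{-1}(1)$, then
  $\ell^{-1}(2)$, and so on, each in increasing order. Grouping the functions
  by the sizes of their nonempty fibers gives
  \[
    \Psi_m(N):=\sum_\ell\sigma_\ell=\sum_{q\in\Comp(m)}\binom N{k(q)}x_q .
  \]
  So $\Psi_m(N)$ is a polynomial in $N$ without constant term, and its
  coefficient of $N$ is $r_m$.

  The product $\sigma_\ell x_p$ has one term for each ordered set partition
  $(J_1,\dots,J_k)$ of $[m]$ with $|J_i|=p_i$, namely the concatenation of the
  subwords of $\sigma_\ell$ formed by the letters in $J_1,\dots,J_k$. The
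  $i$th subword is the set $J_i$ sorted according to $\ell|_{J_i}$. As $\ell$
  varies, these $k$ restrictions run independently over all functions
  $J_i\to[N]$. Hence, by \ref{subsec:conv},
  \[
    \Psi_m(N)\,x_p=\Psi_{p_1}(N)*\dots*\Psi_{p_k}(N).
  \]
  This holds for all $N$, so it is an identity of polynomials. The right side
  is divisible by $N^2$, and the coefficient of $N$ on the left is $r_mx_p$.
\end{proof}

\subsection{}\label{subsec:kappa}

Order the signed letters by
\[
  \overline1\prec\overline2\prec\dots\prec\mbar\prec1\prec2\prec\dots\prec m .
\]
For $w\in W_m$, let $D(w)=\{\,i\in[m-1]\mid w(i)\succ w(i+1)\,\}$ be its set of
descents, and let $\nega(w)$ be its number of negative letters. The
\emph{major index} and the \emph{flag major index} of $w$ are
\[
  \maj(w)=\sum_{i\in D(w)}i
  \qquad\text{and}\qquad
  \fmaj(w)=2\maj(w)+\nega(w).
\]
Define
\[
  \kappa_m^+=\frac1m\sum_{\sigma\in S_m}\omega_m^{\maj(\sigma)}\,\sigma
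  \qquad\text{and}\qquad
  \kappa_m^-=\frac1{2m}\sum_{w\in W_m}\omega_{2m}^{\fmaj(w)}\,w .
\]

\begin{lemma}\label{lem:eigen}
  We have $\zeta_{c_m}\kappa_m^+=\kappa_m^+$ and
  $\zeta_{\gamma_m}\kappa_m^-=\kappa_m^-$.
\end{lemma}

\begin{proof}
  The word $\gamma_mw$ arises from $w$ by replacing every letter with its
  successor under $\prec$, except that the largest letter $m$ becomes the
  smallest letter $\overline1$. Exactly one of $m$ and $\mbar$ occurs in $w$.

  If $\mbar$ occurs, then the descents do not change and $\nega$ drops by $1$.
  If $m$ occurs, say in position $i$, then the descent at $i$ is lost (when
  $i<m$), a descent at $i-1$ is gained (when $i>1$), and no other descent
  changes. So $\maj$ drops by $1$ modulo $m$, while $\nega$ rises by $1$. In
  both cases
  \[
    \fmaj(\gamma_mw)\equiv\fmaj(w)-1\pmod{2m}.
  \]
  For $\sigma\in S_m$, passing to $c_m\sigma$ moves the descents exactly as in
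  the second case, so $\maj(c_m\sigma)\equiv\maj(\sigma)-1\pmod m$. Therefore
  $c_m\kappa_m^+=\omega_m\kappa_m^+$ and
  $\gamma_m\kappa_m^-=\omega_{2m}\kappa_m^-$, and the lemma follows from the
  definition of $\zeta_g$.
\end{proof}

\begin{lemma}\label{lem:absorb}
  We have $r_m\kappa_m^+=r_m$ and $r_m\kappa_m^-=\epsilon_m^-r_m$.
\end{lemma}

\begin{proof}
  We first show that, for any scalars $\alpha_i$ and $\beta_i$ indexed by
  $i\in[m-1]$,
  \begin{equation}\label{eq:weights}
    r_m\sum_{\sigma\in S_m}\Bigl(\prod_{i\notin D(\sigma)}\alpha_i
    \prod_{i\in D(\sigma)}\beta_i\Bigr)\sigma
    =\Bigl(\prod_{i=1}^{m-1}(\alpha_i-\beta_i)\Bigr)r_m .
  \end{equation}
  Substitute $\alpha_i=(\alpha_i-\beta_i)+\beta_i$ and expand. The sum on the
  left becomes
  \[
    \sum_{A\subseteq[m-1]}\Bigl(\prod_{i\notin A}(\alpha_i-\beta_i)
    \prod_{i\in A}\beta_i\Bigr)
    \sum_{\substack{\sigma\in S_m\\ D(\sigma)\subseteq A}}\sigma .
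  \]
  The inner sum is $x_p$, where the blocks of $p$ are obtained by cutting
  $[m]$ after each element of $A$. By Lemma~\ref{lem:prim}, only the term
  $A=\emptyset$ survives multiplication by $r_m$. This proves
  \eqref{eq:weights}.

  Take $(\alpha_i,\beta_i)=(1,\omega_m^i)$. Since
  $\prod_{i=1}^{m-1}(1-\omega_m^i)=m$, we get $r_m\kappa_m^+=r_m$.

  Next, write each $w\in W_m$ uniquely as $\sigma t$, where $\sigma\in S_m$
  and $t(i)=\pm i$ for all $i$. Then $w(i)$ is $\sigma(i)$ with the sign of
  $t(i)$, and
  \[
    r_m\kappa_m^-=\frac1{2m}\sum_t\omega_{2m}^{\nega(t)}
    \Bigl(r_m\sum_{\sigma\in S_m}\omega_m^{\maj(\sigma t)}\sigma\Bigr)t .
  \]
  For fixed $t$, the expression in parentheses has the form
  \eqref{eq:weights}. Indeed, if $t(i)$ and $t(i+1)$ have the same sign, then
  $i\in D(\sigma t)$ exactly when $i\in D(\sigma)$, so
  $(\alpha_i,\beta_i)=(1,\omega_m^i)$. If their signs differ, then $t$ alone
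  decides whether $i\in D(\sigma t)$, so $\alpha_i=\beta_i$. Hence the
  expression equals $m\,r_m$ for $t=\id_m$ and $t=w_{0,m}$, and it vanishes
  for all other $t$. As $\omega_{2m}^m=-1$, we obtain
  $r_m\kappa_m^-=\frac12r_m(\id_m-w_{0,m})=\epsilon_m^-r_m$.
\end{proof}

\subsection{}\label{subsec:ab}

Choose $h_m\in W_m$ with $\gamma_m=h_md_mh_m^{-1}$, so that
$\zeta_{\gamma_m}=h_mf_\mbar h_m^{-1}$. Since $\epsilon_m^+$ is central,
Lemmas~\ref{lem:absorb} and~\ref{lem:eigen} give
\begin{align*}
  e_m&=\epsilon_m^+r_m\kappa_m^+=\epsilon_m^+r_m\zeta_{c_m}\kappa_m^+
       =r_m\cdot f_m\cdot\kappa_m^+,\\
  e_\mbar&=r_m\kappa_m^-=r_m\zeta_{\gamma_m}\kappa_m^-
       =(r_mh_m)\cdot f_\mbar\cdot(h_m^{-1}\kappa_m^-).
\end{align*}
These are the factorizations required in Proposition~\ref{prop:factor}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main
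    theorem}}\label{sec:main}

Fix $a_s$ and $b_s$ as in Proposition~\ref{prop:factor}, one pair for each
$s$. For $\lambda=(\lambda_1,\dots,\lambda_k)\in\SP(n)$, put
\[
  v_\lambda=(a_{\lambda_1}f_{\lambda_1})*\dots*(a_{\lambda_k}f_{\lambda_k}).
\]
We will see that $\elt\otimes w\mapsto v_\lambda w$ is an isomorphism from the
induced module onto $E_\lambda\CC W_n$.

\subsection{}

We use two rules for multiplying a convolution product on the right. Let
$p\in\Comp(n)$ have $k$ parts, and let $z_i,z_i'\in\CC W_{p_i}$. By the
definition of $*$,
\begin{equation}\label{eq:inside}
  (z_1*\dots*z_k)(z_1'\times\dots\times z_k')=(z_1z_1')*\dots*(z_kz_k').
\end{equation}
Now let $\pi\in S_k$ and $q=(p_{\pi(1)},\dots,p_{\pi(k)})$. Let $y\in S_n$
translate block $j$ of $q$ onto block $\pi(j)$ of $p$, for every $j$. Then
$X_py=X_q$ and
$(z_1\times\dots\times z_k)\,y=y\,(z_{\pi(1)}\times\dots\times z_{\pi(k)})$,
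so
\begin{equation}\label{eq:swap}
  (z_1*\dots*z_k)\,y=z_{\pi(1)}*\dots*z_{\pi(k)}.
\end{equation}

\subsection{}

From \ref{subsec:f} we have
\[
  f_mc_m=\omega_mf_m,\qquad f_mw_{0,m}=f_m,\qquad
  f_\mbar d_m=\omega_{2m}f_\mbar .
\]
So by \eqref{eq:inside}, the generators $c_m^{(i)}$, $w_{0,m}^{(i)}$, and
$d_m^{(i)}$ of $Z_\lambda$ multiply both $\elt$ and $v_\lambda$ by $\omega_m$,
$1$, and $\omega_{2m}$, respectively. By \eqref{eq:swap}, the generator $y_i$
fixes both elements, because it exchanges two equal factors. Moreover
$\elt\neq0$, because each $f_s$ is nonzero and, for a composition $p$, the
elements of $X_p$ lie in distinct left cosets of
$W_{p_1}\times\dots\times W_{p_k}$. This proves part (1) of the theorem.

It also shows that $v_\lambda g=\varphi_\lambda(g)v_\lambda$ for all
$g\in Z_\lambda$. Hence there is a surjection of right $\CC W_n$-modules
\begin{equation}\label{eq:map}
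  \Ind_{Z_\lambda}^{W_n}(\CC\elt)=\CC\elt\otimes_{\CC Z_\lambda}\CC W_n
  \longrightarrow v_\lambda\CC W_n,\qquad \elt\otimes w\mapsto v_\lambda w .
\end{equation}
Proposition~\ref{prop:factor} and \eqref{eq:inside} give
$e_\lambda=v_\lambda(b_{\lambda_1}\times\dots\times b_{\lambda_k})$. By
\eqref{eq:swap}, every $e_p$ with $\overleftarrow p=\lambda$ has the form
$e_\lambda y$ with $y\in S_n$. Therefore
\begin{equation}\label{eq:incl}
  E_\lambda\CC W_n\subseteq v_\lambda\CC W_n .
\end{equation}

\begin{lemma}\label{lem:sum}
  We have $\sum_{\lambda\in\SP(n)}E_\lambda=\id_n$.
\end{lemma}

\begin{proof}
  Work with formal series in the graded algebra of \ref{subsec:conv}, with
  product $*$. Because $x_p=\id_{p_1}*\dots*\id_{p_k}$, the definition of
  $r_m$ says that
  \begin{equation}\label{eq:log}
    \sum_{m\geq1}r_m=\log\Bigl(1+\sum_{m\geq1}\id_m\Bigr).
  \end{equation}
  Since $r_m=e_m+e_\mbar$, it follows that
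  $\exp\bigl(\sum_{s\neq0}e_s\bigr)=1+\sum_{m\geq1}\id_m$. The component of
  degree $n$ on the left is
  $\sum_{p\in\SC(n)}e_p/k(p)!=\sum_\lambda E_\lambda$.
\end{proof}

\subsection{}

By the lemma, $\CC W_n=\sum_\lambda E_\lambda\CC W_n$. Using \eqref{eq:incl},
then \eqref{eq:map}, and then the class equation, we find
\[
  |W_n|\leq\sum_\lambda\dim E_\lambda\CC W_n
  \leq\sum_\lambda\dim v_\lambda\CC W_n
  \leq\sum_\lambda|W_n:Z_\lambda|=|W_n| .
\]
So equality holds throughout. Hence, for every $\lambda$, the inclusion
\eqref{eq:incl} is an equality and the surjection \eqref{eq:map} is an
isomorphism. This proves part (2) of the theorem.

Equality in the first step means that the sum $\sum_\lambda E_\lambda\CC W_n$
is direct. Comparing components in $E_\mu=\sum_\lambda E_\lambda E_\mu$ gives
$E_\mu^2=E_\mu$, and $E_\lambda E_\mu=0$ for $\lambda\neq\mu$. This proves
Corollary~\ref{cor:reg} as well. \qed

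%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing the image of \texorpdfstring{$E_\lambda$}{E} in
  \texorpdfstring{$\cf(W_n)$}{cf(Wn)}}\label{sec:theta}

\subsection{}

For $\chi\in\cf(W_m)$ and $\psi\in\cf(W_n)$, let $\chi\bullet\psi$ be the class
function on $W_{m+n}$ induced from $\chi\boxtimes\psi$. To prove
Theorem~\ref{thm:theta} we use, in addition to \ref{subsec:bonn}, two facts
due to Bonnaf\'e and Hohlweg \cite{BH}.
\begin{itemize}
\item If $z\in\Sigma(W_m)$ and $z'\in\Sigma(W_n)$, then
  $z*z'\in\Sigma(W_{m+n})$ and
  $\theta_{m+n}(z*z')=\theta_m(z)\bullet\theta_n(z')$.
\item The element $w_{0,m}$ lies in $\Sigma(W_m)$, and $\theta_m(w_{0,m})$ is
  the sign character of the Coxeter group $W_m$ \cite[Example 3.5]{BH}.
\end{itemize}
In particular, $r_m$, $e_p$, and $E_\lambda$ all lie in Mantaci--Reutenauer
algebras.

\subsection{}

Write $u_s$ for $u_{(s)}$. By the formula for an induced class function, the
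value of $u_{p_1}\bullet\dots\bullet u_{p_k}$ at $w$ is the number of ways to
order the cycles of $w$ so that their signed lengths read $p_1,\dots,p_k$.
Thus, if $\lambda$ has $k$ parts, then
\begin{equation}\label{eq:u}
  u_\lambda=\frac1{k!}\sum_{\overleftarrow p=\lambda}
  u_{p_1}\bullet\dots\bullet u_{p_k}.
\end{equation}
The trivial character of $W_m$ is $\theta_m(\id_m)$. So summing \eqref{eq:u}
over all signed partitions gives, for the product $\bullet$,
\[
  \exp\Bigl(\sum_{s\neq0}u_s\Bigr)=1+\sum_{m\geq1}\theta_m(\id_m).
\]
Taking logarithms and comparing with the image of \eqref{eq:log}, we get
$\theta_m(r_m)=u_m+u_\mbar$.

The sign character has the value $(-1)^{m-1}$ on positive $m$-cycles and
$(-1)^m$ on negative $m$-cycles. Multiplying by $\theta_m(\epsilon_m^\pm)$
therefore gives $\theta_{|s|}(e_s)=u_{s'}$ for every $s$. Finally,
$s\mapsto s'$ is a bijection, so by \eqref{eq:u},
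\[
  \theta_n(E_\lambda)=\frac1{k!}\sum_{\overleftarrow p=\lambda}
  u_{p_1'}\bullet\dots\bullet u_{p_k'}=u_{\overleftarrow{\lambda'}} .
\]
This proves Theorem~\ref{thm:theta}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AHR} R.~M. Adin, P.~Heged\"us, and Y.~Roichman, \emph{Higher Lie
    characters and root enumeration in classical Weyl groups},
  arXiv:2312.08904.

\bibitem{AR} R.~M. Adin and Y.~Roichman, \emph{The flag major index and group
    actions on polynomial rings}, European J. Combin. \textbf{22} (2001),
  431--446.

\bibitem{BBS} J.~Bastidas, S.~Brauner, and F.~Saliola, \emph{Left regular
    bands of groups and the Mantaci--Reutenauer algebra}, arXiv:2306.14985.

\bibitem{BBG} F.~Bergeron, N.~Bergeron, and A.~M. Garsia, \emph{Idempotents
    for the free Lie algebra and $q$-enumeration}, in: Invariant theory and
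  tableaux, IMA Vol. Math. Appl. 19, Springer, 1990, 166--190.

\bibitem{bonnafe} C.~Bonnaf\'e, \emph{Representation theory of
    Mantaci--Reutenauer algebras}, Algebr. Represent. Theory \textbf{11}
  (2008), 307--346.

\bibitem{BH} C.~Bonnaf\'e and C.~Hohlweg, \emph{Generalized descent algebra
    and construction of irreducible characters of hyperoctahedral groups},
  Ann. Inst. Fourier \textbf{56} (2006), 131--181.

\bibitem{brauner} S.~Brauner, \emph{A type $B$ analog of the Whitehouse
    representation}, arXiv:2203.09504.

\bibitem{DPR} J.~M. Douglass, G.~Pfeiffer, and G.~R\"ohrle, \emph{Cohomology
    of Coxeter arrangements and Solomon's descent algebra}, arXiv:1101.2075.

\bibitem{DT} J.~M. Douglass and D.~E. Tomlin, \emph{A decomposition of the
    group algebra of a hyperoctahedral group}, arXiv:1611.03572.

\bibitem{garsia} A.~M. Garsia, \emph{Combinatorics of the free Lie algebra
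    and the symmetric group}, in: Analysis, et cetera, Academic Press, 1990,
  309--382.

\bibitem{GR} A.~M. Garsia and C.~Reutenauer, \emph{A decomposition of
    Solomon's descent algebra}, Adv. Math. \textbf{77} (1989), 189--262.

\bibitem{klyachko} A.~A. Klyachko, \emph{Lie elements in the tensor algebra},
  Siberian Math. J. \textbf{15} (1974), 914--920.

\bibitem{MaR} C.~Malvenuto and C.~Reutenauer, \emph{Duality between
    quasi-symmetric functions and the Solomon descent algebra}, J. Algebra
  \textbf{177} (1995), 967--982.

\bibitem{MR} R.~Mantaci and C.~Reutenauer, \emph{A generalization of
    Solomon's algebra for hyperoctahedral groups and other wreath products},
  Comm. Algebra \textbf{23} (1995), 27--56.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, \emph{Free quasi-symmetric
    functions and descent algebras for wreath products, and noncommutative
    multi-symmetric functions}, arXiv:0806.3682.

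\bibitem{patras} F.~Patras, \emph{L'alg\`ebre des descentes d'une big\`ebre
    gradu\'ee}, J. Algebra \textbf{170} (1994), 547--566.

\bibitem{reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, London Math.
  Soc. Monographs, New Series 7, Oxford University Press, 1993.

\bibitem{rozenfeld} H.~Rozenfeld, \emph{The flag major index on conjugacy
    classes of wreath products}, arXiv:2610.34970.

\bibitem{solomon} L.~Solomon, \emph{A Mackey formula in the group ring of a
    Coxeter group}, J. Algebra \textbf{41} (1976), 255--264.

\bibitem{vazirani} M.~Vazirani, thesis, Chapters 3 and 4, as presented in
  \cite[\S\S2--3]{DT} and \cite[\S7]{BBS}.

\end{thebibliography}

\end{document}
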